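\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gT}{\mathsf T}
\newcommand{\gF}{\mathsf F}
\newcommand{\gS}{\mathsf{Sp}}
\newcommand{\gU}{\mathsf U}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Eckardt point configurations]{Eckardt point configurations on cubic hypersurfaces and elliptic curves on Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau showed that the elliptic curves on the Fano surface of a smooth complex cubic threefold, or equivalently the Eckardt points of the cubic, form one of ten configurations. We classify the configurations of Eckardt points on smooth cubics of every dimension at least $3$ in every characteristic other than $2$, with their groups and numbers of moduli. In characteristic $2$ we determine their connected components and their maximal size. For Fano surfaces the classification is complete in all characteristics: there are $13$ configurations in characteristic $2$, $8$ in characteristic $3$, and $10$ otherwise.
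\end{abstract}
\maketitle

\section{Introduction.}

Let $S$ be a smooth projective surface with globally generated cotangent bundle. By Gieseker's criterion, $\Omega_S$ fails to be ample exactly when its restriction to some integral curve $C$ has $\mathcal O_C$ as a quotient. Such a curve is called \emph{non-ample}.

For the Fano surface of lines of a smooth complex cubic threefold $X$, Roulleau \cite{Roulleau} proved that the non-ample curves are the elliptic curves, that they form one of $10$ configurations, and that the configuration is encoded by a group generated by involutions. These curves correspond to the \emph{Eckardt points} of $X$, that is, the points $x$ whose tangent hyperplane section is a cone with vertex $x$. Eckardt points make sense in any dimension and over any field, and our aim is to classify their configurations in this generality.

Let $\kk$ be an algebraically closed field of characteristic $p\ge0$, let $V$ be a vector space of dimension $N$, and let $X=\{F=0\}\subset\PP(V)$ be a smooth cubic. Two Eckardt points are \emph{adjacent} if the line joining them is not contained in $X$. The resulting graph $\Gamma_X$ is the \emph{configuration} of $X$. Each Eckardt point defines an involution of $V$ preserving $F$, and $G_X$ denotes the group generated by these involutions.

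We need two families of graphs. The vertices of $\gT_k$ are the $2$-element subsets of $\{1,\dots,k\}$, adjacent when they meet; thus $\gT_2$ is a point. The vertices of $\gF_f$ are the points $[e_i-\omega e_j]$, with $1\le i<j\le f$ and $\omega^3=1$, of the complex Fermat cubic in $f$ variables; they are adjacent when their pairs of indices meet. Thus $\gF_0=\gF_1=\emptyset$, $\gF_2=\gT_3$, and $\gF_3$ is the complete graph on $9$ vertices. For $f=0$ or $f\ge4$, for $h\ge0$, and for an unordered list $\lambda=(k_1,\dots,k_r)$ of integers $k_c\ge2$, put
\[
\Gamma(f,h,\lambda)=\gF_f\sqcup h\gF_3\sqcup\gT_{k_1}\sqcup\dots\sqcup\gT_{k_r},
\]
\[
M=N-f-3h,\qquad t=M-\sum_c(k_c-1).
\]
Comparing numbers of vertices and valencies shows that the graph determines $(f,h,\lambda)$. We call $(\lambda,t)$ \emph{admissible} if
\begin{itemize}
\item for $p\ne3$: $t\ge\#\{c: k_c\text{ is even, or }0<p\le k_c\}$;
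\item for $p=3$: $t\ge r$, or else $t=r-1$ and some $k_c$ is $3$, $5$ or $7$.
\end{itemize}
We write $\Sigma_k$ for the symmetric group and $G(3,3,f)$ for the usual imprimitive reflection group.

\begin{thm}\label{main}
Let $N\ge5$ and $p\ne2$.

A) If $p\ne3$, the configurations of the smooth cubics in $\PP^{N-1}$ are exactly the graphs $\Gamma(f,h,\lambda)$ such that $(\lambda,t)$ is admissible and
\begin{itemize}
\item[(i)] $M\ne3$; if $M=2$ then $\lambda=(3)$; if $M=1$ then $f=0$;
\item[(ii)] if $t=0$, at most one $k_c$ equals $3$, and none does if $f>0$.
\end{itemize}

B) If $p=3$, they are exactly the graphs $\Gamma(0,0,\lambda)$ with $(\lambda,t)$ admissible.

C) In both cases $G_X\simeq G(3,3,f)\times G(3,3,3)^h\times\prod_c\Sigma_{k_c}$. The forms with a given configuration form an irreducible family, whose number of moduli (its dimension minus $N^2$) is
\[
h+rt+\binom t3-\#\{c:k_c=2\}.
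\]
\end{thm}

Over $\mathbb C$ this gives $10$, $19$, $28$ and $54$ configurations in dimensions $3$, $4$, $5$ and $6$. In characteristic $3$ the largest number of Eckardt points is $\binom N2$, except for $N=6$, where it is $21$.

Other graphs appear in characteristic $2$. Consider an alternating $\FF_2$-space, respectively a Hermitian $\FF_4$-space, of rank $\rho\ge2$ with radical of dimension $s$. Let $\gS(\rho,s)$, respectively $\gU(\rho,s)$, be the graph of its isotropic points outside the radical, adjacent when they are not orthogonal. The graph $\gU(\rho,0)$ has
\[
\nu(\rho)=\tfrac13\bigl(2^\rho-(-1)^\rho\bigr)\bigl(2^{\rho-1}+(-1)^\rho\bigr)
\]
vertices.

\begin{thm}\label{two}
Let $N\ge5$ and $p=2$. Every connected component of $\Gamma_X$ is a point, a graph $\gS(\rho,s)$ or a graph $\gU(\rho,s)$, and each of these occurs for some $N$. The cubic has at most $\nu(N)$ Eckardt points, with equality exactly for the Fermat cubic.
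\end{thm}

For $p=2$ and $N\ge6$ we do not determine which unions of these components occur. For $N=5$ we do, and so obtain Roulleau's theorem with no hypothesis on the characteristic.

\begin{thm}\label{fano}
Let $S$ be the Fano surface of a smooth cubic threefold $X$ over $\kk$.

A) A curve on $S$ is non-ample if and only if it is smooth of genus $1$.

B) These curves have exactly $13$ possible configurations if $p=2$, exactly $8$ if $p=3$, and exactly $10$ otherwise.

C) The group $G_X$ acts faithfully on $S$, and this group and the configuration determine each other.
\end{thm}

The list is in the Classification Theorem \ref{table}.

For cubic surfaces, Eckardt points and their groups were described in every characteristic by Dolgachev and Duncan \cite{DD}. In higher dimension over $\mathbb C$, the bound $3\binom N2$ attained by the Fermat cubic is due to Canonero, Catalisano and Serpico \cite{CCS} (see \cite[\S2.3]{Zhang}), and Cools and Coppens \cite{CC} describe configurations of two and three points in any degree. For complex fourfolds and fivefolds our groups also fall within the study of automorphism groups in \cite{YYZ,FWZ}. In positive characteristic, Glas \cite[\S4]{Glas} treats finiteness and bounds the number of Eckardt points on a line.

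Roulleau's proof uses the Shephard--Todd classification and the Clemens--Griffiths bound of $30$ curves. We keep his graph and his involutions, but work with the two linear factors of the polar quadric of an Eckardt point. They give the components of the graph and a normal form for $F$ at the same time. The division of components into two types in Section 3 is borrowed from the theory of $3$-transposition groups \cite{Fischer,CH}, although we use no classification theorem.

\section{Properties of Eckardt points and of Fano surfaces.}

\subsection{Eckardt vectors and their involutions.}

Here $N$ is arbitrary. For $v\in V$, let $\ell_v=dF_v\in V^*$, and let $D_vF$ be the derivative of $F$ in the direction $v$. Then
\begin{gather*}
F(x+\tau v)=F(x)+\tau D_vF(x)+\tau^2\ell_v(x)+\tau^3F(v),\\
D_vF(x)=\ell_x(v),\qquad \ell_{v+w}=\ell_v+D_vD_wF+\ell_w,\qquad D_vD_vF=2\ell_v .
\end{gather*}
The form $F$ is smooth if no $v\ne0$ satisfies $F(v)=0$ and $\ell_v=0$. We have $\ell_v(v)=3F(v)$, so for $p\ne3$ this means that the partial derivatives have no common zero in $\PP(V)$.

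A point $[v]\in X$ is an Eckardt point exactly when
\[
D_vF=\ell_vm_v
\]
for some linear form $m_v$. We then call $v$ an \emph{Eckardt vector}. We have $\ell_v(v)=0$, and applying $D_v$ gives $m_v(v)=2$. The form $m_v$ is nonzero also for $p=2$, since the partial derivatives are then linearly independent. Rescaling gives $\ell_{cv}=c^2\ell_v$ and $m_{cv}=c^{-1}m_v$. By the formula
\begin{equation}\label{shift}
F(x+\tau v)-F(x)=\tau\,\ell_v(x)\bigl(m_v(x)+\tau\bigr),
\end{equation}
the involution
\[
\sigma_v(x)=x-m_v(x)v
\]
is the only nontrivial map $x\mapsto x-m(x)v$, $m\in V^*$, that preserves $F$. It depends only on $[v]$.

\subsection{Direct sums.}

In this paragraph $p\ne3$. We write $F=F_1\oplus F_2$ if $V=V_1\oplus V_2$ and $F(x_1+x_2)=F_1(x_1)+F_2(x_2)$. Such a form is smooth exactly when $F_1$ and $F_2$ are. Its Eckardt vectors in $V_i$ are those of $F_i$, and their forms $\ell_v,m_v$ vanish on the other summand.

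\begin{lem}\label{mixed}
Let $v=v_1+v_2$ be an Eckardt vector of $F_1\oplus F_2$ with $v_1,v_2\ne0$. Then $D_{v_1}F_1$ is a square. If $p=2$, then $m_v$ is proportional to $\ell_v$. If $p\ne2$, then $F_1$ has a summand in one variable.
\end{lem}
\begin{proof}
We have $\ell_v=\ell_{v_1}+\ell_{v_2}$, with both terms nonzero. The quadric $\ell_vm_v$ has no mixed terms, so $m_v=c(\ell_{v_1}-\ell_{v_2})$ and $D_{v_1}F_1=c\ell_{v_1}^2$ for some $c$. If $p\ne2$, applying $D_{v_1}$ gives $c\ell_{v_1}(v_1)=1$. The Taylor formula then splits $F_1$ along $\kk v_1\oplus\ker\ell_{v_1}$.
\end{proof}

A smooth binary cubic is a sum of two cubes. A smooth ternary cubic has a Hesse form $x^3+y^3+z^3+\kappa xyz$; its Eckardt points are its nine flexes, with graph $\gF_3$ and group $G(3,3,3)$. A general ternary cubic is not a sum of three cubes, and so is indecomposable.

\begin{cor}\label{sum}
Let $p\ne2,3$. Write $F$ as the direct sum of $g$ cubes and of indecomposable forms $F_i$ in at least three variables. Then $\Gamma_X$ is the disjoint union of $\gF_g$ and the graphs of the $F_i$, and $G_X$ is the product of $G(3,3,g)$ and their groups.
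\end{cor}
\begin{proof}
By Lemma \ref{mixed} it suffices to treat $\sum x_i^3$. The quadric $\sum v_ix_i^2$ factors only if at most two $v_i$ are nonzero. This leaves the vectors $e_i-\omega e_j$, which are Eckardt vectors.
\end{proof}

\subsection{Non-ample curves on a Fano surface.}

Let $N=5$ and let $p$ be arbitrary. By Altman and Kleiman \cite{AK}, the Fano scheme $S$ is a smooth surface, and $T_S$ is isomorphic to the tautological rank $2$ subbundle of $V\otimes\mathcal O_S$ (the Tangent Bundle Theorem).

A hyperplane section $X\cap\{x_1=0\}$ has finitely many singular points, because $\partial F/\partial x_1$ has no zero on its singular locus. It is therefore integral, and $X$ contains no plane.

\begin{prop}\label{curves}
The lines through an Eckardt point $x$ form a smooth plane cubic $E_x\subset S$. These are all the non-ample curves, and all the smooth curves of genus $1$, on $S$. We have $E_x^2=-3$. For $x\ne y$, the number $E_xE_y$ is $0$ if $x$ and $y$ are adjacent, and $1$ otherwise. The group $G_X$ acts faithfully on $S$.
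\end{prop}
\begin{proof}
The tangent section at a point $x=[v]$ has an equation $x_0Q+C$ with $Q,C$ ternary forms, and the lines through $x$ are given by $Q=C=0$. Since the section is integral, there are infinitely many exactly when $Q=0$, that is, when $x$ is an Eckardt point. The cone then has finite singular locus, so $E_x=\{C=0\}$ is smooth.

On a non-ample curve, $T_S\subset V\otimes\mathcal O$ has a nowhere vanishing section. This section is a constant vector, so all the corresponding lines pass through one point, and the curve is some $E_x$. Conversely, a smooth curve $E$ of genus $1$ is non-ample, since $\Omega_E\simeq\mathcal O_E$.

The class $K_S$ is the Pl\"ucker class, so $K_SE_x=3$ and $E_x^2=-3$. The planes of $E_x$ and $E_y$ in the Grassmannian meet at most in the reduced point given by the line $xy$. This gives $E_xE_y$.

An element of $G_X$ acting trivially on $S$ preserves a general hyperplane, since that hyperplane is spanned by lines of $X$. It is thus a scalar $\zeta$, with $\zeta^3=1$ and determinant $\zeta^5=\pm1$. Hence $\zeta=1$.
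\end{proof}

\section{Configurations of the Eckardt points.}

\subsection{Configurations spanning a line or a plane.}

In this paragraph $p$ is arbitrary. For Eckardt vectors $v,w$, computing $D_wF(v)$ and $D_vD_wF$ in two ways gives
\begin{gather}
\ell_v(w)=\ell_w(v)m_w(v),\label{one}\\
D_vD_wF=\ell_v(w)m_v+m_v(w)\ell_v=\ell_w(v)m_w+m_w(v)\ell_w.\label{sym}
\end{gather}
The next lemma is a linear form of the relations between involutions found in \cite{Roulleau,DD}.

\begin{lem}\label{pair}
Let $[v]\ne[w]$ be Eckardt points. If they are not adjacent, then $\ell_v(w)=m_v(w)=0$. If they are adjacent, then $\ell_v(w)\ne0$ and $m_v(w)m_w(v)=1$.
\end{lem}
\begin{proof}
We have $F(av+bw)=a^2b\,\ell_v(w)+ab^2\ell_w(v)$. By \eqref{one} and its mirror image, the two coefficients vanish together, and $m_v(w)m_w(v)=1$ if they do not vanish.

If they vanish, then $D_vD_wF=m_v(w)\ell_v=m_w(v)\ell_w$. Were $\ell_v$ and $\ell_w$ proportional, $\ell_{av+bw}$ would be $\ell_v$ times a quadratic form in $(a,b)$, and $X$ would have a singular point on the line. So they are independent, and $m_v(w)=0$.
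\end{proof}

Thus non-adjacent points give commuting involutions. Adjacent vectors can be scaled so that $m_v(w)=m_w(v)=-1$. Then $v+w=\sigma_v(w)=\sigma_w(v)$ is an Eckardt vector with $m_{v+w}=m_v+m_w$, and $\sigma_{v+w}=\sigma_v\sigma_w\sigma_v=\sigma_w\sigma_v\sigma_w$ exchanges $[v]$ and $[w]$. We call $\{[v],[w],[v+w]\}$ a \emph{triad}; it is the intersection of $X$ with a line.

Adjacent vectors can also be scaled so that $\ell_v(w)=m_v(w)=1$. By Lemma \ref{pair}, \eqref{one} and \eqref{sym},
\begin{equation}\label{norm}
\ell_v(w)=m_v(w)=1\ \Longrightarrow\ 
\begin{cases}\ell_w(v)=m_w(v)=1,\\ \ell_v+m_v=\ell_w+m_w.\end{cases}
\end{equation}

\begin{defn}
A component of $\Gamma_X$ is a \emph{Hesse component} if it contains a triad and a fourth point adjacent to all three points of the triad. Otherwise it is \emph{ordinary}.
\end{defn}

\begin{prop}\label{hesse}
Suppose that $\Gamma_X$ has a Hesse component. If $p\ne3$, then $F$ has a ternary summand whose flexes lie in this component. If $p=3$, then $N\le4$.
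\end{prop}
\begin{proof}
Let the triad be given by $v_0,v_1,v_0+v_1$ and the fourth point by $v_2$. Write $\ell_i,m_i$ for the forms of $v_i$, and scale so that $m_0(v_i)=m_i(v_0)=-1$ for $i=1,2$. The $v_i$ span a space $W$ of dimension $3$. Put $\mu=m_1(v_2)$. Lemma \ref{pair}, applied to $v_0+v_1$ and $v_2$, gives $(\mu-1)(\mu^{-1}-1)=1$, that is,
\[
\mu^2-\mu+1=0 .
\]

\textbf{Case $p\ne3$.} The matrix $(m_i(v_j))$ has determinant $2+\mu+\mu^{-1}=3$, so $V=W\oplus W'$ with $W'=\bigcap\ker m_i$. On $W'$, formula \eqref{sym} gives $\ell_0=\ell_1=\ell_2$ and $\mu\ell_1=\mu^{-1}\ell_2$. Since $\mu^2\ne1$, the $\ell_i$ vanish on $W'$. By \eqref{shift}, for $x\in W$ the difference $F(x+y)-F(y)$ does not depend on $y\in W'$. Hence $F=F|_W\oplus F|_{W'}$.

\textbf{Case $p=3$.} Now $\mu=-1$, so $m_i(v_j)=-1$ for all $i,j$, and \eqref{sym} reads
\[
\ell_j=\ell_i-\ell_i(v_j)(m_i+m_j).
\]
Put $\tau_i=\ell_0(v_i)$. Then $\ell_1(v_2)=\tau_2-\tau_1$, and comparing the two expressions for $\ell_2$ gives $\tau_1(m_2-m_0)=\tau_2(m_1-m_0)$. With $\alpha=m_0$, $\beta=(m_1-m_0)/\tau_1$ and $\gamma=\ell_0$, we obtain
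\begin{gather*}
m_i=\alpha+\tau_i\beta,\qquad \ell_i=\gamma+\tau_i\alpha-\tau_i^2\beta,\\
D_{v_i}F=\alpha\gamma+\tau_i(\alpha^2+\beta\gamma)-\tau_i^3\beta^2 .
\end{gather*}
Choose $e=\sum c_iv_i\ne0$ with $\sum c_i=\sum c_i\tau_i=0$. Then $e$ lies in $Z=\{\alpha=\beta=0\}$, and $D_eF$ is a multiple of $\beta^2$. It follows that $\ell_e=0$, and that $\ell_{x+\tau e}=\ell_x$ for $x\in Z$.

For $x\in Z$ we have $\ell_x(v_i)=\ell_i(x)m_i(x)=0$. So $\ell_x=\sum_{j=1}^{N-3}Q_j(x)y_j$, where the $y_j$ are a basis of $(V/W)^*$ and the $Q_j$ are quadratic forms on $Z/\kk e$, a space of dimension at least $N-3$. Euler's formula gives $\sum y_jQ_j=0$ on $Z/\kk e$.

If $N\ge5$, then $Z\not\subset W$, so this is a nontrivial linear syzygy. The $Q_j$ are then not a regular sequence, and so have a common zero $x\in Z\setminus\kk e$. Thus $dF$ vanishes along the projective line through $[x]$ and $[e]$. This line meets $X$, contradicting smoothness.
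\end{proof}

\subsection{The ordinary components of the graph.}

For the rest of this section $p\ne2$, and $N\ge5$ if $p=3$.

\begin{defn}
A \emph{frame} of size $k\ge2$ consists of linear forms $x_1,\dots,x_k$ and Eckardt vectors $v_{ij}$ ($i\ne j$), of the form $v_{ij}=u_i-u_j$ for some $u_i\in V$, such that
\[
\ell_{v_{ij}}=x_i+x_j,\qquad m_{v_{ij}}=x_i-x_j,\qquad x_a(v_{ij})=\delta_{ai}-\delta_{aj}.
\]
A \emph{system of type} $\lambda$ consists of frames of sizes $k_1,\dots,k_r$ such that points of different frames are distinct and non-adjacent.
\end{defn}

The points of a frame form a graph $\gT_k$, and its vectors span a space of dimension $k-1$. Each Eckardt vector is the vector $v_{12}$ of a unique frame of size $2$.

\begin{prop}\label{frame}
Every ordinary component is the set of points of a frame.
\end{prop}
\begin{proof}
Take a frame of maximal size $k$ in the component. If it is not the whole component, there is an Eckardt point $[w]$ outside it and adjacent to one of its points. We first arrange that
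\[
x_1(w)=1,\qquad x_j(w)=0\quad(j>1).
\]
For $k=2$, rescale $v_{12}$ and $w$ as in \eqref{norm}. Let $k\ge3$. If $w$ is not adjacent to $v_{ij}$, then $x_i(w)=x_j(w)=0$ by Lemma \ref{pair}. Any three indices define a triad, and the component is ordinary. So among any three of the numbers $x_i(w)$, two vanish. Hence exactly one is nonzero, and it suffices to renumber and to rescale $w$.

Now \eqref{norm} applies to $v_{1j}$ and $w$. It gives $\ell_w+m_w=2x_1$, and shows that $x_0=(\ell_w-m_w)/2$ vanishes on the $v_{1j}$. Also $x_0(w)=-1$. Put $u_0=u_1-w$. Then $v_{10}=w$ and $v_{j0}=\sigma_{v_{1j}}(w)$ for $j>1$. The involution $\sigma_{v_{1j}}$ exchanges $x_1$ and $x_j$ and fixes the other forms, including $x_0$. So we have a frame of size $k+1$, a contradiction.
\end{proof}

Consider the polynomial with integer coefficients
\[
\Phi(x_1,\dots,x_k)=\tfrac13\Bigl(\sum x_i^3-\bigl(\sum x_i\bigr)^3\Bigr).
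\]

\begin{prop}\label{normal}
A smooth form has a system of type $\lambda$ if and only if it is isomorphic to
\begin{equation}\label{nf}
\begin{gathered}
F=\sum_{c=1}^r\Phi(x_{c,1},\dots,x_{c,k_c})+P(y)\\
\text{on }\ \Bigl\{(x,y):\ \sum_ix_{c,i}=s_c(y)\text{ for all }c\Bigr\},
\end{gathered}
\end{equation}
where $y$ runs through a space $Y$ of dimension $t=N-\sum(k_c-1)$, the $s_c$ are linear forms on $Y$, and $P$ is a cubic form on $Y$. The involutions of the system generate $\prod\Sigma_{k_c}$.
\end{prop}
\begin{proof}
By Lemma \ref{pair}, the forms $x_{c,i}$ of one frame vanish on the vectors of the others. So the span $R$ of all the vectors has dimension $\sum(k_c-1)$, and the $x_{c,i}$ have no common nonzero zero in $R$. Put $Y=V/R$ and $s_c=\sum_ix_{c,i}\in Y^*$. The natural map from $V$ to the space in \eqref{nf} is injective, hence bijective. We have
\[
\Phi\bigl(x+\tau(e_i-e_j)\bigr)-\Phi(x)=\tau(x_i+x_j)(x_i-x_j+\tau).
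\]
By \eqref{shift}, $F-\sum\Phi(x_c)$ is invariant under translation by $R$, so it is a form on $Y$. The same identity proves the converse. The involutions are the transpositions of the coordinates in each group.
\end{proof}

In particular there are at most $N$ ordinary components. With Corollary \ref{sum} and Proposition \ref{hesse}, this shows that $\Gamma_X$ is finite.

\subsection{Restrictions imposed by smoothness.}

Let $\cZ_\lambda$ be the set of smooth forms on $V$ having a system of type $\lambda$. Put $t=N-\sum(k_c-1)$, $r_2=\#\{c:k_c=2\}$ and
\[
\delta(\lambda)=rt-r_2+\binom t3 .
\]

\begin{prop}\label{smooth}
The set $\cZ_\lambda$ is nonempty if and only if $(\lambda,t)$ is admissible. It is then irreducible of dimension $N^2+\delta(\lambda)$.
\end{prop}
\begin{proof}
At a singular point of \eqref{nf}, the derivatives $x_{c,i}^2-x_{c,j}^2$ vanish, so $x_{c,i}=\pm z_c$. Let $d_c\in\{k_c,k_c-2,\dots,-k_c\}$ be the sum of the signs. By Lagrange multipliers, $F$ is singular exactly when, for some choice of the integers $d_c$, there is $(y,z)\ne0$ with
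\begin{gather}
d_cz_c=s_c(y)\quad\text{for all }c,\label{lin}\\
dP_y=\sum_c\bigl(s_c(y)^2-z_c^2\bigr)s_c,\qquad P(y)=\sum_c\frac{d_c^3-d_c}3z_c^3.\label{jet}
\end{gather}
Let $B$ be the set of $c$ such that $d_c=0$ in $\kk$.

\emph{Solutions with $y\ne0$.} Fix general $s_c$. If $|B|\ge t$, then \eqref{lin} forces $y=0$. Otherwise it defines a space of dimension $t$. For each of its points with $y\ne0$, the equations \eqref{jet} are either inconsistent or impose $t$ independent conditions on $P$. So the triples $(P,y,z)$ form a set of dimension at most that of the space of all $P$. Its nonempty fibres over $P$ have positive dimension, by homogeneity. Hence there is no such solution for general $P$.

\emph{Solutions with $y=0$.} The equations no longer involve $P$. They say that $z_c=0$ for $c\notin B$ and that
\[
\sum_{c\in B}z_c^2s_c=0,\qquad\text{and, if }p=3,\qquad\sum_{c\in B}\frac{d_c}3z_c^3=0 .
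\]
One can choose $d_c$ so that $c\in B$ exactly when $k_c$ is even or $0<p\le k_c$. For $p\ne3$, there is thus no solution exactly when the corresponding $s_c$ are independent. This proves the criterion.

Let $p=3$; we may then take $B=\{1,\dots,r\}$. If $r\ge t+2$, the $t+1$ equations have a nonzero solution. If $r=t+1$ and no $k_c$ is $3$, $5$ or $7$, we choose every $d_c$ in $\{0,9\}$ and again find a solution. If $r\le t$, general $s_c$ are independent and there is none.

Finally let $r=t+1$, with some $k_c\in\{3,5,7\}$. General $s_c$ satisfy a single relation, whose coefficients give a general point $a\in\PP^{r-1}$. A solution requires $B=\{1,\dots,r\}$ and $(z_1^2:\dots:z_r^2)=a$. The cubic equation is then nonzero, since $d_c=\pm3$ when $k_c\in\{3,5,7\}$. So it fails for general $a$.

\emph{Dimension.} The set $\cZ_\lambda$ is the image of the irreducible variety of data $(s,P,\varphi)$, where $Y=\kk^t$, the form \eqref{nf} is smooth, and $\varphi$ identifies its space with $V$. This variety has dimension $N^2+rt+\binom{t+2}3$. A point of the fibre over $F$ is a system together with a basis of $V/R$. There are finitely many choices for the points of the system. These determine a frame of size at least $3$ up to finitely many choices, because $\ell_{v_{12}}(v_{1j})=m_{v_{12}}(v_{1j})=1$ for $j\ge3$. A frame of size $2$ can be rescaled freely. So the fibres have dimension $r_2+t^2$, and we conclude by $\binom{t+2}3=t^2+\binom t3$.
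\end{proof}

\subsection{Classification in characteristic different from $2$.}

It remains to see when a system forces further Eckardt points.

\begin{prop}\label{exact}
Let $N\ge4$, let $(\lambda,t)$ be admissible, and suppose that $t\ge1$ or $r=1$. A general $F\in\cZ_\lambda$ has no Eckardt point outside its system. If $p\ne3$, it is indecomposable.
\end{prop}
\begin{proof}
Suppose first that $p\ne3$. We check that $F$ is not a sum of $N$ cubes. If $t\ge1$, then $\delta(\lambda)=r(t-1)+(r-r_2)+\binom t3$ is positive, because its vanishing together with $r_2\le t$ would give $N\le2$. So $\cZ_\lambda$ has larger dimension than an orbit. If $t=0$, then $k_1\ge5$, and $D_vF$ is the restriction of $\sum v_ix_i^2$ to $\sum x_i=0$. For $v\ne0$ it has rank at least $2$, so no such derivative is a square.

Assume that $F$ is decomposable. By Corollary \ref{sum}, there is then a nontrivial splitting $V=V_1\oplus V_2$ of $F$ with every Eckardt vector in $V_1$ or $V_2$. Each frame lies in one summand, and its forms vanish on the other. Hence $Y=Y_1\oplus Y_2$, $P=P_1\oplus P_2$, and each $s_c$ vanishes on $Y_1$ or on $Y_2$. We may suppose $(s,P)$ general.

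If $Y_i=0$, then $V_i$ contains a frame, whose form $s_c$ is zero. This forces $t=0$, so both summands contain frames, contrary to $r=1$. Thus both $t_i=\dim Y_i$ are positive. If $t\ge3$, the forms $P$ that split in this way depend on at most
\[
t^2+\binom{t_1}3+\binom{t_2}3<\binom{t+2}3
\]
parameters, a contradiction. If $t=2$, then $r\ge1$. A general binary cubic splits in only one way, and a general $s_1$ vanishes on neither line. So $F$ is indecomposable.

By Propositions \ref{hesse} and \ref{frame}, for $p=3$ as well as for $p\neq3$, every component of $\Gamma_X$ is now a frame. Each frame of the given system is connected and closed under completing triads. It therefore consists of all the pairs in some subset of the indices of a component, and these subsets are disjoint. A further Eckardt point is a pair of indices, of which zero, one or two belong to these subsets. Accordingly $F\in\cZ_{\lambda'}$, where $\lambda'$ is obtained by one of the operations below. Each replaces $t$ by $t-1$, so $t\ge1$.
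\[
\begin{array}{l|l}
\text{operation}&\delta(\lambda)-\delta(\lambda')\\\hline
\text{add a part }2& r+(t-2)(t-3)/2\\
\text{increase one part by }1& r-\epsilon+(t-1)(t-2)/2\\
\text{merge two parts}& r-\epsilon+t(t-1)/2
\end{array}
\]
Here $\epsilon$ counts the parts equal to $2$ among those modified. The difference vanishes only for $r=0$ and $t\in\{2,3\}$, for $\lambda=(2)$ and $t\le2$, or for $\lambda=(2,2)$ and $t=1$. In all these cases $N\le3$. So each $\cZ_{\lambda'}$ has smaller dimension than $\cZ_\lambda$, and a general $F$ lies in none of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=3$, all components are frames and the theorem follows from Propositions \ref{normal}, \ref{smooth} and \ref{exact}; note that $t=0$ forces $r=1$. Let $p\ne3$.

\emph{The conditions are necessary.} Decompose $F$ as in Corollary \ref{sum}. If $g\ge4$, put $f=g$. Otherwise put $f=0$, and regard the cubes as one ternary summand if $g=3$. Then
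\begin{equation}\label{dec}
F=(x_1^3+\dots+x_f^3)\oplus C_1\oplus\dots\oplus C_h\oplus F_0,
\end{equation}
where the $C_i$ are ternary and $F_0$ collects the remaining summands. By Proposition \ref{hesse}, $F_0$ has only ordinary components. So $\Gamma_X=\Gamma(f,h,\lambda)$, the pair $(\lambda,t)$ is admissible, and $G_X$ is as stated.

The form $F_0$ has $M$ variables. A ternary form has graph $\gF_3$, a binary form has graph $\gT_3$, and $F_0$ is not a single cube when $f>0$. This gives (i). If $t=0$, then \eqref{nf} is a direct sum, and each part $3$ contributes two cubes. Two such parts would give $F_0$ a Hesse component. One such part with $f>0$ would give $F$ a component $\gF_{g'}$ with $g'\ge f+2$. This gives (ii).

\emph{The conditions are sufficient.} Take \eqref{dec} with general $C_i$ and general $F_0\in\cZ_\lambda$ in $M$ variables. If $t\ge1$, then by (i) either $M\ge4$ and Proposition \ref{exact} applies to $F_0$, or $F_0$ is one cube and $f=0$. If $t=0$, every $k_c$ is odd, and $F_0$ is a direct sum with one summand for each part. Proposition \ref{exact} applies to the summands with $k_c\ge5$. By (ii), a summand with $k_c=3$ supplies the only two cubes of the decomposition. In every case Corollary \ref{sum} gives the graph $\Gamma(f,h,\lambda)$.

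\emph{Moduli.} The splittings of $V$ equipped with forms as in \eqref{dec}, with $F_0\in\cZ_\lambda$, form an irreducible family of dimension $N^2+h+\delta(\lambda)$. Every form with the given graph arises from it, and a general member has this graph. For a general member, $F$ determines the splitting up to order: the first summands are spanned by the Hesse components, and the last is the common kernel of their forms $m_v$. This proves C).
\end{proof}

\section{Configurations in characteristic $2$.}

In this section $p=2$.

\subsection{The components of the graph.}

For $L\in V^*$, put
\[
U_L=\{v\in V:\ L(v)=0,\ D_vF=\ell_v^2+\ell_vL\},\qquad\langle v,w\rangle=\ell_v(w).
\]
For the Fermat cubic, $U_0$ is the classical space of Hermitian vectors; see \cite{DD,Cheng}.

\begin{lem}\label{UL}
The set $U_0$ is a Hermitian $\FF_4$-space, and $U_L$ is an alternating $\FF_2$-space for $L\ne0$. The nonzero isotropic vectors of $U_L$ are Eckardt vectors, with $m_v=\ell_v+L$. A line $\kk v$ contains at most three of them, and contains more than one only if $D_vF$ is a square.
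\end{lem}
\begin{proof}
For $v,w\in U_L$ we have
\[
\langle v,w\rangle=D_wF(v)=\langle w,v\rangle^2,\qquad D_wD_vF=\langle v,w\rangle L,\qquad F(v)=\langle v,v\rangle .
\]
If $L=0$, then $\ell_{v+w}=\ell_v+\ell_w$, so $v+w\in U_0$. Also $\FF_4v\subset U_0$, and the first identity says that the pairing is Hermitian.

If $L\ne0$, the second identity shows that the pairing is symmetric and that $\langle v,v\rangle=0$. The first then shows that its values lie in $\FF_2$. Thus $\ell_{v+w}$ is $\ell_v+\ell_w$ or $\ell_v+\ell_w+L$, and in both cases $v+w\in U_L$.

Finally, if $v$ is an Eckardt vector and $0\ne cv\in U_L$, then $m_v=c^3\ell_v+cL$. This equation has at most three solutions $c$, and at most one if $\ell_v$ and $m_v$ are independent.
\end{proof}

Let $C_L$ be the set of points $[v]$ with $v\in U_L$ isotropic and outside the radical. Two such vectors give the same point only if they are proportional over $\FF_2$, respectively $\FF_4$. They are adjacent exactly when $\langle v,w\rangle\ne0$.

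The graph $C_L$ is connected. Indeed, given $v$ and $w$, some $u\in U_L$ is orthogonal to neither. If $L=0$ and $\langle v,w\rangle=0$, adding a suitable multiple of $v$ makes $u$ isotropic.

\begin{prop}\label{comp}
A component with more than one point is either some $C_L$, or the set of flexes of a ternary summand. If $C_L$ is a component, the nonzero vectors of the radical of $U_L$ give isolated points of $\Gamma_X$.
\end{prop}
\begin{proof}
Since $C_L$ is connected, a component with more than one point equals $C_L$ as soon as all its points have representatives in $U_L$.

Consider an ordinary component. By \eqref{norm}, two adjacent points have representatives $v,w$ in some $U_L$, and so does the third point of their triad. Let $[u]$ be any other neighbour of $[v]$. It is non-adjacent to some point of the triad, so $L(u)=0$ by Lemma \ref{pair}. We can thus scale $u$ so that $\ell_v(u)=m_v(u)=1$, and then $u\in U_L$ by \eqref{norm}. By connectedness the component is $C_L$.

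A Hesse component contains the flexes of a ternary summand. If it is larger, Lemma \ref{mixed} gives a point of it with $m_v$ proportional to $\ell_v$. The group $G_X$ is transitive on each component, so this holds at all its points. After rescaling, they all lie in $U_0$.

Finally, let $e\ne0$ be in the radical and $[v]\in C_L$, with $v\in U_L$. Then $[v+e]\in C_L$. So $\ell_u(e)=0$ for Eckardt points $[u]$ outside $C_L$, and the same holds in $C_L$ by definition.
\end{proof}

\subsection{Pairwise non-adjacent points.}

\begin{lem}\label{flat}
Let $v_1,\dots,v_s$ be independent, pairwise non-adjacent Eckardt vectors. Their projective span lies in $X$ and contains at most $(4^s-1)/3$ Eckardt points. For $s=2$ it contains $2$, $3$ or $5$ of them, and their involutions generate $(\ZZ/2)^2$, $(\ZZ/2)^3$ or $(\ZZ/2)^4$ respectively. In the last case the product of the five involutions is $1$.
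\end{lem}
\begin{proof}
Write $\ell_i,m_i$ for the forms of $v_i$. For $v=\sum a_iv_i$, formulas \eqref{shift} and \eqref{sym} give $F(v)=0$ and $\ell_v=\sum a_i^2\ell_i$. So the $\ell_i$ are independent. By smoothness, the $s$ partial derivatives $\ell_im_i$ cut out a set of codimension $s$. Hence the $m_i$ are independent, and $m_i$ is not in the span of the $\ell_j$ with $j\ne i$.

Suppose that $v$ is an Eckardt vector with $a_ia_j\ne0$, $i\ne j$, and put $\tau=a_j/a_i$. Restrict to the subspace where the other $\ell$'s vanish. There $\ell_i+\tau^2\ell_j$ divides $\ell_im_i+\tau\ell_jm_j$, which means that
\[
\tau m_i+m_j\in\kk(\ell_i+\tau^2\ell_j).
\]
If $m_i,m_j$ are not both combinations of $\ell_i,\ell_j$ on this subspace, there is at most one solution $\tau$. Otherwise $m_i=a\ell_i+b\ell_j$ and $m_j=c\ell_i+d\ell_j$ with $ad\ne0$, and the condition is
\begin{equation}\label{cubic}
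a\tau^3+c\tau^2+b\tau+d=0 .
\end{equation}
Each ratio thus takes at most three values. So there are at most $\sum_{j\ge1}\binom sj3^{j-1}=(4^s-1)/3$ points.

For $s=2$ the condition is also sufficient, and \eqref{cubic} has three distinct nonzero roots because $ad\ne bc$. This gives $2$, $3$ or $5$ points. A product of the involutions equals $1+\sum v\otimes m_v$. The forms $m_v$ are pairwise independent, so no product of one, two or three distinct involutions is trivial. With five points we have $m_{v_1+\tau v_2}=a\ell_1+d\tau^{-1}\ell_2$. The relations $\sum\tau=c/a$ and $\sum\tau^{-1}=b/d$ show that the five tensors add up to $0$.
\end{proof}

\subsection{Examples and the maximal number of points.}

\begin{prop}\label{ex}
Let $r\ge2$, and let $\theta_1,\dots,\theta_r\in\kk^*$ be such that any two are equal or have ratio outside $\FF_4$. Let $A(x,y)$ be a linear form. For general $c$, the form
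\[
F=\sum_{j=1}^rx_jy_j(x_j+y_j+\theta_jz)+z^2A(x,y)+cz^3
\]
is smooth. Its Eckardt points are given by the nonzero vectors $(a,b,0)$ with $a,b\in\FF_2^r$ and $A(a,b)=0$ such that $\theta_j$ is constant on $\{j:(a_j,b_j)\ne0\}$. Two of them are adjacent exactly when $\sum(a_jb_j'+a_j'b_j)=1$.
\end{prop}
\begin{proof}
The derivatives in $x$ and $y$ have finitely many common zeros in $\PP(V)$, all with $z\ne0$. For general $c$, the last derivative $\sum\theta_jx_jy_j+cz^2$ vanishes at none of them.

Let $v=(a,b,\zeta)$ be an Eckardt vector. Modulo $z$, the quadric $D_vF$ is a square plus $\zeta\sum\theta_jx_jy_j$. It factors and $r\ge2$, so $\zeta=0$. With $q=\sum\theta_ja_jb_j$ we then have
\begin{align*}
\ell_v&=\sum(b_j^2x_j+a_j^2y_j)+qz,\\
D_vF&=\sum(b_jx_j^2+a_jy_j^2)+z\sum\theta_j(b_jx_j+a_jy_j)+A(a,b)z^2 .
\end{align*}
Since $D_vF$ is a nonzero square modulo $z$, we can rescale $v$ so that $m_v=\ell_v+\kappa z$. Comparing coefficients, the equation $D_vF=\ell_v^2+\kappa z\ell_v$ says that each nonzero $a_j$ or $b_j$ lies in $\FF_4$ and equals $\theta_j/\kappa$, and that $A(a,b)=q(q+\kappa)$. After scaling by $\FF_4^*$ we get $a,b\in\FF_2^r$, with $\kappa=\theta_j$ on the support. Then $q\in\{0,\kappa\}$, so the last condition is $A(a,b)=0$. The converse and the adjacency rule follow from the same formulas.
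\end{proof}

Since $\kk$ has infinite dimension over $\FF_2$, every subspace of $\FF_2^{2r}$ is the kernel of some $A$. We shall also use the smooth form
\[
H=xy(x+y+z)+wz(w+z).
\]
The derivative $D_vH$ is a square only for $v\in\kk e_w$, so the space $U_0$ of $H$ is the isotropic line $\FF_4e_w$.

\begin{proof}[Proof of Theorem \ref{two}]
Let $s$ be the dimension of the span of the isolated Eckardt vectors. By Lemma \ref{flat} there are at most $(4^s-1)/3$ isolated points. For any other component $C$, let $\rho_C\le N$ be the rank of the matrix $(m_v(w))_{v,w\in C}$. For nine flexes this rank is $3$, and $C=\gU(3,0)$. For $C=C_L$ it is the rank of the form on $U_L$, and the radical has at most $4^s$ elements, by Lemma \ref{UL} and Proposition \ref{comp}. So the components have the stated shape, and $|C|\le4^s\nu(\rho_C)$.

The matrix $(m_v(w))$ is block diagonal, and the $m_v$ vanish on the isolated vectors. So the Eckardt vectors span a space of dimension at least $\sum\rho_C+s$. The forms $\ell_v$ of $s$ independent isolated vectors are independent and vanish on this space. Hence $\sum\rho_C+2s\le N$.

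We have $\nu(a)+\nu(b)<\nu(a+b)$ for $a,b\ge1$, and $4\nu(a)+1<\nu(a+2)$ for $a\ge0$. The number of Eckardt points is therefore at most
\[
4^s\sum_C\nu(\rho_C)+\frac{4^s-1}3\le\nu(N).
\]
Equality forces $s=0$ and a single component, of rank $N$. As $\nu(N)>2^N-1$, this component is $C_0$. In an orthonormal basis of $U_0$ we get $\partial F/\partial x_i=x_i^2$, so $F=\sum x_i^3$. Conversely, this form has $U_0=\FF_4^N$ and attains the bound.

Every alternating space embeds in a nondegenerate one, so Proposition \ref{ex} with all $\theta_j=1$ realizes every graph of type $\gS$. The space $U_0$ of a direct sum is the orthogonal sum of those of the summands. So the direct sum of $\rho$ cubes and $s'$ copies of $H$ has $C_0=\gU(\rho,s')$. This set is $G_X$-invariant and connected, hence a component. (For small $\rho$ and $s'$, one increases $N$ without changing $U_0$ by adding general ternary cubics, which have $U_0=0$.)
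\end{proof}

\section{Classification of Fano surfaces.}

By Proposition \ref{curves}, for $N=5$ the graph $\Gamma_X$ records the number $n_S$ of elliptic curves on $S$ and all their intersection numbers. Note that $\gS(2,0)=\gT_3$, $\gS(2,1)=\gT_4$ and $\gS(4,0)=\gT_6$.

\begin{thm}[Classification Theorem]\label{table}
The configurations of elliptic curves on Fano surfaces are those of the following table. Each occurs exactly in the characteristics indicated.
\[
\begin{array}{|c|c|c|c|}\hline
\Gamma_X&n_S&G_X&p\\\hline
\emptyset&0&1&\text{any}\\
\gT_2&1&\ZZ/2&\text{any}\\
2\gT_2&2&(\ZZ/2)^2&\text{any}\\
\gT_3&3&\Sigma_3&\text{any}\\
\gT_3\sqcup\gT_2&4&\Sigma_3\times\ZZ/2&\text{any}\\
2\gT_3&6&\Sigma_3\times\Sigma_3&\text{any}\\\hline
\gT_4&6&\Sigma_4&\ne2\\
\gT_5&10&\Sigma_5&\ne2\\
\gF_3\sqcup\gT_3&12&G(3,3,3)\times\Sigma_3&\ne3\\
\gF_5&30&G(3,3,5)&\ne2,3\\\hline
3\gT_2&3&(\ZZ/2)^3&2\\
5\gT_2&5&(\ZZ/2)^4&2\\
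\gT_4\sqcup\gT_2&7&\Sigma_4\times\ZZ/2&2\\
\gS(2,2)\sqcup\gT_2&13&W(D_4)&2\\
\gT_6&15&\Sigma_6&2\\
\gU(5,0)&165&SU_5(2)&2\\\hline
\end{array}
\]
\end{thm}
\begin{proof}
For $p\ne2$ this is Theorem \ref{main} with $N=5$. Let $p=2$.

\textbf{The graph has no edge.} Since $X$ contains no plane, Lemma \ref{flat} gives $0$, $1$, $2$, $3$ or $5$ points, with the stated groups.

\textbf{There is a Hesse component.} Then $F$ is the direct sum of $x^3+y^3+z^3+\kappa xyz$ and two cubes. If $\kappa=0$, we have the Fermat cubic; its involutions are the transvections of $SU_5(2)$, which generate this group. If $\kappa\ne0$, no derivative of the ternary summand in a nonzero direction is a square. Lemma \ref{mixed} then gives $\gF_3\sqcup\gT_3$ and its group.

\textbf{There is an edge, and all components are ordinary.} Take a component $C_L$ and isotropic $v,w\in U_L$ with $\langle v,w\rangle=1$. If $L=0$, then \eqref{shift} splits $F$ along $(\kk v+\kk w)\oplus\{\ell_v=\ell_w=0\}$, and the ternary summand gives a Hesse component. So $L\ne0$, and
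\[
\Pi=\{\ell_v=\ell_w=L=0\}
\]
has dimension $2$. It contains every Eckardt vector outside $C_L$. Moreover $U_L=\FF_2v\oplus\FF_2w\oplus U'$, where $U'=U_L\cap\Pi$. The line $\PP(\Pi)$ is not in $X$, for otherwise $X$ would contain the plane joining it to $[v]$. So it carries $0$, $1$ or $3$ Eckardt points.

If there is none, then $\Gamma_X=\gT_3$. If there is one, say $[u]$, then $U'\subset\kk u$ is the radical, and has $2^s\le4$ elements by Lemma \ref{UL}. Thus $\Gamma_X=\gS(2,s)\sqcup\gT_2$ with $s\le2$. If there are three, they form a triad, so there is no isolated point and the radical is zero. The triad is either disjoint from $C_L$ or contained in it, which gives $2\gT_3$ or $\gS(4,0)$.

The components $\gS(2,0)$, $\gS(2,1)$, $\gS(4,0)$ and $\gS(2,2)$ are generated, by completing triads, from subgraphs $A_2$, $A_3$, $A_5$ and $D_4$. Their groups are therefore quotients of the corresponding Weyl groups. The $3$, $6$, $15$ and $12$ reflections remain distinct, so the kernels are central, and are trivial in the first three cases. The centre of $W(D_4)$ is generated by the product of four commuting reflections, which we can take to be those of $v+U'$. By Lemma \ref{flat} this product maps to $\sigma_u\ne1$. This gives the groups in the table.

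\textbf{Existence.} Take $r=2$ in Proposition \ref{ex}. For $\theta_1=\theta_2$, the subspaces of $\FF_2^4$ give
\[
\emptyset,\quad\gT_2,\quad3\gT_2,\quad\gT_3,\quad\gT_4\sqcup\gT_2,\quad\gT_6 .
\]
For $\theta_1/\theta_2\notin\FF_4$, sums of nonzero subspaces of the two coordinate planes give $2\gT_2$, $\gT_3\sqcup\gT_2$ and $2\gT_3$. The two cases with a Hesse component were exhibited above.

For the direct sum of $H$ and a cube, $U_z$ contains $e_x$, $e_y$ and the three vectors $ce_w$ with $c^3+c=1$. The component of $e_x$ has at least $12$ points, and $D_{e_x}H$ is not a square. This excludes both cases with a Hesse component, so the graph is $\gS(2,2)\sqcup\gT_2$. (The corresponding $13$-point configuration on cubic surfaces is in \cite{DD}.)

Finally, for $\theta\notin\FF_4$, consider the smooth form
\[
x_1y_1(x_1+y_1+y_2)+x_2y_2(x_2+\theta y_1+y_2)+z^3 .
\]
The line $y_1=y_2=z=0$ carries five Eckardt points, and \eqref{cubic} reads $\tau^3+\theta\tau^2+\tau+1=0$. On this line $D_vF$ is a square only for $\tau=\theta^{-1}$, which is not a root. Apart from $5\gT_2$, only the graphs with $13$ and $165$ points contain five pairwise non-adjacent points. In both, one of the five has $D_vF$ a square; for $13$ points it is the isolated point, by Lemma \ref{UL}. So the graph is $5\gT_2$.
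\end{proof}

The groups in the table have pairwise distinct orders. Together with Proposition \ref{curves}, this proves Theorem \ref{fano}.

\end{document}
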